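# A short proof of the Bruin–Vejnar theorem on conjugacy of interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Vejnar proved that conjugacy of continuous interval maps is Borel bireducible with isomorphism of countable graphs. We give a short, elementary proof. To each map we attach, without making any choices, a countable structure whose isomorphisms are exactly the restrictions of conjugacies. No back-and-forth argument or selection theorem is needed. We also prove their companion theorem on the Hilbert cube, using a continuous reduction given by one formula.

## 1. Introduction

Let $I=[0,1]$, $\mathbb N=\{1,2,\dots\}$ and $Q=I^{\mathbb N}$. For a compact metric space $X$, let $C(X)$ be the space of continuous self-maps of $X$ with the uniform topology. A *conjugacy* from $f$ to $g$ is a homeomorphism $h$ of $X$ with $hf=gh$.

An equivalence relation $E$ is *Borel reducible* to $F$ if some Borel map $\theta$ satisfies $xEy\iff\theta(x)F\theta(y)$. The relations are *Borel bireducible* if each is Borel reducible to the other. We write $E_{S_\infty}$ for the universal orbit equivalence relation of the permutation group $S_\infty$. It is Borel bireducible with isomorphism of countable graphs. We write $E_{G_\infty}$ for the universal orbit equivalence relation of all Polish group actions. See [3] for background.

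The main theorem of Bruin and Vejnar [1] is the following.

**Theorem A.** *Conjugacy on $C(I)$ is Borel bireducible with $E_{S_\infty}$. So is conjugacy by increasing homeomorphisms.*

Their second theorem is independent of the first.

**Theorem B.** *Conjugacy of homeomorphisms of $Q$ and conjugacy on $C(Q)$ are both Borel bireducible with $E_{G_\infty}$.*

### Previous proofs

Hjorth [4, §4.2] proved Theorem A for homeomorphisms, which gives the lower bound. Vejnar [7] obtained a sharper upper bound for transitive maps. For arbitrary maps, the only proof I know is the original one [1, §3].

That proof builds a countable set of dynamically distinguished points and enlarges it to a dense set by adding orbits of rationals. Conjugacies do not preserve the enlargement. Each conjugacy must therefore be corrected, using a back-and-forth lemma on invariant dense sets whose proof is omitted there. Measurability takes five further auxiliary results and repeated use of the Lusin–Novikov theorem.

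The proof of Theorem B in [1, §4] builds a different Hilbert cube for each compactum. It uses theorems of Keller, Handel and Toruńczyk to recognize these cubes, and Burgess's selection theorem to identify them with $Q$. Vejnar [7, §3] gave a shorter proof, which applies even to chaotic homeomorphisms. It relies on the universality of homeomorphism of absolute retracts, on the theorem that the countable power of a nondegenerate compact absolute retract is a Hilbert cube, and again on Burgess's theorem.

### What is new

The contribution is in the proofs. For Theorem A we keep two ideas from [1]: a countable set generated by extrema and periodic points, and the graph of the action on its complementary intervals, or *gaps*. We make three changes.

1. **The gaps are left empty.** It suffices to record their endpoints and, as Hjorth did for homeomorphisms, the direction in which their points move. The structure is then canonical. Its invariance is automatic, so the auxiliary dense set and the back-and-forth lemma disappear.
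2. **The set is generated by critical values** instead of one-sided sharp extrema. The one lemma we need about gaps then takes a few lines, and preimages of gaps need no analysis.
3. **The points are listed by explicit Borel functions.** This replaces all the uniformization arguments.

For Theorem B we give a new reduction, which is continuous and takes place on one fixed cube. It needs no recognition theorem and no selection theorem.

### Results quoted

For Theorem A we quote one standard fact, and only for the lower bound.

* **(F)** $E_{S_\infty}$ is Borel reducible to isomorphism of linear orders on $\mathbb N$ (Friedman and Stanley [2]; see [3, Chapter 13]).

For Theorem B we quote two facts, both also used in [1].

* **(Z)** Homeomorphism of nonempty compact subsets of $Q$ is Borel bireducible with $E_{G_\infty}$ (Zielinski [8]).
* **(E)** Every homeomorphism between closed subsets of the face $\{x\in Q:x_1=0\}$ extends to a homeomorphism of $Q$. This is a special case of the extension theorem for Z-sets [6, Theorem 5.3.7].

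## 2. A complete invariant

For a closed set $F\subseteq I$, let $e(F)$ be the countable set of endpoints of components of $(0,1)\setminus F$. An interval that meets such a component without lying in it contains one of its endpoints. Hence:

$$\text{an open interval }J\subseteq(0,1)\text{ that misses }e(F)\text{ either lies in }F\text{ or misses }F.\tag{1}$$

Let $f\in C(I)$. A *critical value* of $f$ is its value at a point of $(0,1)$ where it has a local maximum or minimum, not necessarily strict. Let $B_f$ be the smallest subset of $I$ such that

* **(a)** $B_f$ contains $0$, $1$, all critical values, and $e(\operatorname{Fix}f^n)$ for every $n\in\mathbb N$;
* **(b)** if $c\in B_f$, then $f(c)\in B_f$ and $e(f^{-1}(c))\subseteq B_f$.

Let $Z_f$ be the closure of $B_f$, so that $f(Z_f)\subseteq Z_f$. A *gap* is a component of $I\setminus Z_f$.

**Lemma 1.** *Let $J$ be a gap.*

1. *Either $f$ is constant on $J$, or $f$ maps $J$ homeomorphically onto a gap.*
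2. *For each $n$, the sign ($+$, $-$ or $0$) of $f^n(x)-x$ is constant on $J$.*

*Proof.* Suppose that $f$ is not constant on $J$. By (1) and (b), $J$ misses $f^{-1}(c)$ for every $c\in B_f$. That is, $f(J)$ misses $B_f$. In particular $f$ has no local extremum in $J$, so it is strictly monotone there. Thus $f(J)$ is an open interval that misses $B_f$, and hence $Z_f$. Its endpoints lie in $f(Z_f)\subseteq Z_f$, so it is a gap.

The second assertion follows from (1) with $F=\operatorname{Fix}f^n$ and the intermediate value theorem. ∎

(The gaps play the role of the homtervals in the theory of piecewise monotone maps [5, Chapter II].)

Let $M_f$ be the structure with universe
$$A_f=B_f\cup e(Z_f)$$
and the following relations:

* the ternary relation "$b$ lies strictly between $a$ and $c$";
* the binary relation "$f(a)=b$";
* for each $n\in\mathbb N$, the binary relation $P_n(a,b)$: "$(f^n(x)-x)(b-a)>0$ for some $x$ strictly between $a$ and $b$".

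So $P_n(a,b)$ says that $f^n$ moves some point between $a$ and $b$ in the direction from $a$ to $b$. Note that $A_f$ is dense in $Z_f$, and that the gaps are exactly the intervals between consecutive points of $A_f$.

**Proposition 2.** *The isomorphisms $M_f\to M_g$ are exactly the restrictions to $A_f$ of the conjugacies from $f$ to $g$.*

*Proof.* Every ingredient in the definition of $M_f$ is preserved by conjugacies, whether increasing or decreasing. So a conjugacy restricts to an isomorphism. Conversely, let $\varphi\colon M_f\to M_g$ be an isomorphism.

*Step 1: we may assume that $\varphi$ is the identity.* Since $\varphi$ preserves betweenness, it is monotone. It therefore matches the gaps of $f$ with those of $g$. Extend it affinely over each gap. The result is a monotone bijection between dense subsets of $I$, so it extends to a homeomorphism $h_0$ of $I$. Replacing $g$ by $h_0^{-1}gh_0$, we may assume that $M_f=M_g$ and that $\varphi$ is the identity.

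Now $Z_f=Z_g$; call this set $Z$. The maps $f$ and $g$ agree on $B_f$, and hence on $Z$. By Lemma 1, each gap $J=(a,b)$ is of one of two kinds.

* If $f(a)=f(b)$, then $f$ and $g$ are constant on $J$, with the same value in $Z$.
* Otherwise $f$ and $g$ map $J$ homeomorphically onto the same gap $J^+$, with the same orientation. In this case draw an arrow $J\to J^+$.

We look for a conjugacy $h$ that is the identity on $Z$ and restricts to an increasing self-homeomorphism $h_J$ of each gap $J$. Any map of this form is an increasing bijection of $I$, hence a homeomorphism. It satisfies $hf=gh$ on $Z$ and on the gaps of the first kind. It remains to arrange that
$$h_{J^+}\circ f=g\circ h_J\quad\text{on }J,\qquad\text{for every arrow }J\to J^+.\tag{2}$$

*Step 2: propagation along arrows.* Equation (2) determines each of $h_J$ and $h_{J^+}$ from the other. If one is an increasing homeomorphism, so is the other. Thus on any tree of arrows we can prescribe one $h_J$ and propagate it to a solution.

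At most one arrow leaves each gap. So each connected component of the graph of arrows either is a tree or contains exactly one cycle, which is directed and may be a loop. In a tree, start from the identity on any gap. In the other case, let $J\to\dots\to K\to J$ be the cycle and $n$ its length. Delete the arrow $K\to J$, which leaves a tree. Propagating any choice of $h_J$ gives $h_Kf^{n-1}=g^{n-1}h_J$ on $J$. Equation (2) for the deleted arrow is therefore equivalent to
$$h_J\circ u=v\circ h_J,\qquad\text{where }u=f^n|_J,\quad v=g^n|_J.\tag{3}$$

*Step 3: solving (3).* Write $J=(a,b)$. By Lemma 1, $u-\mathrm{id}$ and $v-\mathrm{id}$ have constant signs. These signs are equal, because they are recorded by $P_n(a,b)$ and $P_n(b,a)$. If the sign is $0$, take $h_J=\mathrm{id}$.

Otherwise $u$ and $v$ are homeomorphisms of $J$ without fixed points. They are therefore increasing, and the classical fundamental domain construction applies. Fix $x\in J$, and let $D$ be the closed interval with endpoints $x$ and $u(x)$. Let $k$ be the affine map with $k(x)=x$ and $k(u(x))=v(x)$. It is increasing because the signs agree. As there are no fixed points, the intervals $u^j(D)$, $j\in\mathbb Z$, tile $J$, and so do the intervals $v^j(k(D))$. Setting $h_J=v^jku^{-j}$ on $u^j(D)$ defines an increasing homeomorphism of $J$ that satisfies (3). ∎

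## 3. Proof of Theorem A

**Lemma 3.** *There are Borel functions $a_i\colon C(I)\to I$ such that $A_f=\{a_i(f):i\in\mathbb N\}$ for every $f$. In particular, $A_f$ is countable.*

*Proof.* It suffices to list $A_f$ by countably many Borel functions with Borel domains, since these can be extended by the value $0\in B_f$. Below, $p,q,r,s$ range over the rationals in $(0,1)$.

The local maximum values of $f$ are exactly the numbers $\max_{[q,r]}f$ for which there are $p<q<r<s$ with $\max_{[q,r]}f=\max_{[p,s]}f$. Both sides are continuous in $f$. The same holds for minima, so the critical values can be listed.

Next, let $F_f$ be the zero set of a function $w(f,\cdot)$, where $w(f,x)$ is Borel in $f$ and continuous in $x$. The condition $[q,r]\cap F_f=\emptyset$ is Borel in $f$, since it says that $\inf_{x\in[q,r]\cap\mathbb Q}|w(f,x)|>0$. For $q\notin F_f$, the component of $(0,1)\setminus F_f$ containing $q$ has endpoints
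$$\inf\{p<q:[p,q]\cap F_f=\emptyset\}\quad\text{and}\quad\sup\{r>q:[q,r]\cap F_f=\emptyset\}.$$
These are Borel functions of $f$, and they list $e(F_f)$.

Taking $w=f^n(x)-x$ completes a list of the points in (a). Whenever a function $c(f)$ is on our list, add $f(c(f))$ and the functions obtained from $w=f(x)-c(f)$. Repeating this countably many times gives a list $(b_i(f))$ of $B_f$. Finally, $w=\inf_i|x-b_i(f)|$ gives a list of $e(Z_f)$. ∎

**Upper bound.** Repeat each function $a_i$ infinitely often in the list. Pull back the relations of $M_f$, together with equality, along the map $i\mapsto a_i(f)$. This gives a structure $N_f$ with universe $\mathbb N$. Each relation of $M_f$ is an open or closed condition on $f$ and the points involved, so $f\mapsto N_f$ is Borel.

The structure $N_f$ is $M_f$ with each point replaced by a countably infinite equivalence class. Hence $N_f\cong N_g$ if and only if $M_f\cong M_g$. By Proposition 2, this holds if and only if $f$ and $g$ are conjugate. Isomorphism of structures on $\mathbb N$ is an orbit equivalence relation of $S_\infty$, so conjugacy is Borel reducible to $E_{S_\infty}$. For increasing conjugacy, add the relation $<$ to $M_f$.

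**Lower bound.** This half is due to Hjorth [4]. We include a direct proof by the standard coding of an order by intervals. Given a strict linear order $\prec$ on $\mathbb N$, put
$$l_n=\sum_{m\prec n}2^{-m},\qquad J_n=(l_n,\,l_n+2^{-n}),\qquad U=\bigcup_nJ_n .$$
The intervals $J_n$ are disjoint and are arranged in the order $\prec$. Their total length is $1$, so $U$ is dense in $I$. Define an increasing homeomorphism of $I$ by
$$f_\prec(x)=x+\tfrac12\operatorname{dist}(x,I\setminus U)=x+\tfrac12\sum_n\operatorname{dist}(x,I\setminus J_n).$$
The $n$th term of the series depends continuously on $\prec$ and is at most $2^{-n}$. So $f_\prec$ depends continuously on $\prec$.

Given an isomorphism of two orders, map corresponding intervals onto each other by increasing affine maps. By density this extends to an increasing homeomorphism of $I$, which conjugates the two maps.

Conversely, a conjugacy between two such maps is increasing, because both move all their non-fixed points to the right. It matches the components $J_n$ of their sets of non-fixed points, and so it induces an isomorphism of the orders. By (F), $E_{S_\infty}$ is Borel reducible both to conjugacy and to increasing conjugacy. ∎

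## 4. Proof of Theorem B

Both relations are orbit equivalence relations of continuous actions of the Polish group of homeomorphisms of $Q$. So both are Borel reducible to $E_{G_\infty}$.

For the converse, note that the face $W=\{x\in Q:x_1=0\}$ and the product $Q\times I$ are copies of $Q$. By (Z), it suffices to reduce homeomorphism of nonempty compact sets $K\subseteq W$ to conjugacy of homeomorphisms of $Q\times I$. Fix a compatible metric $d\le\frac12$ on $Q$, and put
$$f_K(x,t)=\Bigl(x,\ \max\bigl\{t,\sqrt{t\,d(x,K)}\bigr\}\Bigr).$$
For $x\notin K$, this map acts on the segment $\{x\}\times[0,d(x,K)]$ as a rescaled copy of $s\mapsto\sqrt s$. It fixes all other points. It is a continuous bijection, hence a homeomorphism. It depends continuously on $K$, because $|d(x,K)-d(x,L)|$ is at most the Hausdorff distance between $K$ and $L$.

*The map $f_K$ determines $K$.* The non-fixed points are the points $(x,t)$ with $0<t<d(x,K)$. The backward orbit of such a point converges to $(x,0)$, and its forward orbit converges to $(x,d(x,K))$. Since $Q\setminus K$ is dense in $Q$, the closure of the set of these backward limits is $Q\times\{0\}$. Likewise, the closure of the set of these forward limits is the graph of $d(\cdot,K)$. The two closures intersect exactly in $K\times\{0\}$. Hence any conjugacy from $f_K$ to $f_L$ maps $K\times\{0\}$ onto $L\times\{0\}$.

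*Homeomorphic sets give conjugate maps.* Suppose that $K$ and $L$ are homeomorphic. By (E), there is a homeomorphism $h$ of $Q$ with $h(K)=L$. For $x\notin K$, let $\lambda_x$ be the increasing homeomorphism of $I$ that sends $d(x,K)$ to $d(h(x),L)$ and is affine on each side of that point. For $x\in K$, let $\lambda_x=\mathrm{id}$. Then
$$H(x,t)=(h(x),\lambda_x(t))$$
is a bijection of $Q\times I$, and it is clearly continuous off $K\times I$. It is also continuous at the points of $K\times I$, because
$$|\lambda_x(t)-t|\le|d(x,K)-d(h(x),L)|,$$
and the right side is continuous and vanishes on $K$. So $H$ is a homeomorphism. It maps each segment $\{x\}\times[0,d(x,K)]$ linearly onto the corresponding segment for $L$. Therefore $Hf_K=f_LH$. ∎
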